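\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{guide}{Guide to the proof}
\numberwithin{equation}{section}

\newcommand{\ehr}{\operatorname{ehr}}
\newcommand{\Pf}{\operatorname{PF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title[Ultra log-concavity for Pitman--Stanley polytopes]{Ultra log-concavity for Pitman--Stanley polytopes\\ and lucky cars}
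\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Avila, Ferroni and Morales proved that the Ehrhart polynomial of a Pitman--Stanley polytope with positive parameters has nonnegative coefficients in the magic basis, and that they count generalized parking functions by lucky cars. We show that these coefficients are ultra log-concave. More strongly, the number of lattice points, written in the magic basis as a function of all the parameters, is a Lorentzian polynomial. This also gives the ultra log-concavity of the ordinary Ehrhart coefficients of every Pitman--Stanley polytope, with zero parameters allowed. Real-rootedness, in contrast, holds for all parameters exactly in dimensions at most three. We also prove a conjecture of the same authors comparing two parking protocols.
\end{abstract}

\maketitle

\section{Introduction}

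\subsection{Overview}

The \emph{Pitman--Stanley polytope} \cite{PS} of a vector $\yy\in\Z_{\ge0}^n$ is
\[
\Pi_n(\yy)=\{\xx\in\R_{\ge0}^n:\ x_1+\dots+x_k\le y_1+\dots+y_k\text{ for }k=1,\dots,n\}.
\]
We expand its Ehrhart polynomial in the \emph{magic basis}:
\begin{equation}\label{eq:magic}
\ehr_{\Pi_n(\yy)}(t)=|t\,\Pi_n(\yy)\cap\Z^n|=\sum_{i=0}^n c_i\,t^i(1+t)^{n-i}.
\end{equation}
The nonnegativity of such coefficients is known as \emph{magic positivity} \cite{FH}. It implies Ehrhart positivity and, by a theorem of Br\"and\'en \cite{Br}, the real-rootedness of the $h^*$-polynomial.

The main theorem of Avila, Ferroni and Morales \cite[Theorem~1.1]{AFM} states that, for $\yy\in\Z_{>0}^n$, the number $n!\,c_i$ counts the $\yy$-parking functions with exactly $i$ lucky cars when the first parking space is closed (see Section~\ref{ss:parking}). In particular $c_i\ge0$. Magic positivity is now known for several other families \cite{AXY,LZ,HLTV,Li}. Most recently, Liu, Liu, Yan and Zhang \cite{LLYZ} and Thawinrak \cite{Th} proved it for classes containing all weighted preorder polytopes, and these include the polytopes $\Pi_n(\yy)$ with $\yy\in\Z_{>0}^n$.

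These results determine the signs of the $c_i$. Here we study the shape of the sequence $c_0,\dots,c_n$, that is, of the distribution of lucky cars. A sequence $c_0,\dots,c_n$ is \emph{ultra log-concave} if it is nonnegative, has no internal zeros, and satisfies Newton's inequalities
\begin{equation}\label{eq:ulc}
\left(\frac{c_i}{\binom ni}\right)^2\ge \frac{c_{i-1}}{\binom n{i-1}}\cdot\frac{c_{i+1}}{\binom n{i+1}}\qquad(0<i<n).
\end{equation}

\begin{theorem}\label{thm:ulc}
For every $\yy\in\Z_{>0}^n$, the sequence $c_0,\dots,c_n$ in \eqref{eq:magic} is ultra log-concave. Hence the numbers of $\yy$-parking functions with $0,1,\dots,n$ lucky cars form an ultra log-concave, and in particular unimodal, sequence.
\end{theorem}

For $\yy=(a,b,\dots,b)$ this follows from a product formula of Pitman and Stanley. For general $\yy$, even unimodality appears to be new. Equality can occur in \eqref{eq:ulc}: for $\yy=(2,1)$ the sequence is $1,2,1$.

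We obtain Theorem~\ref{thm:ulc} by treating all vectors $\yy$ at once. The number $N_n(\yy)=|\Pi_n(\yy)\cap\Z^n|$ is a polynomial of degree $n$ in $\yy$, so
\[
F_n(\xx,z,w):=(z-w)^n\,N_n\!\left(\frac{x_1+w}{z-w},\dots,\frac{x_n+w}{z-w}\right)
\]
is a homogeneous polynomial of degree $n$ in $n+2$ variables. The variables $z$ and $w$ play the roles of $1+t$ and $t$.

\begin{theorem}\label{thm:lor}
For every $n\ge1$, the polynomial $F_n(\xx,z,w)$ is Lorentzian.
\end{theorem}

This yields a version of Theorem~\ref{thm:ulc} with no positivity assumption on $\yy$.

\begin{corollary}\label{cor:mu}
Let $\yy\in\Z_{\ge0}^n$, and let $\mu$ be a real number with $0\le\mu\le\min_i y_i$. The coefficients of $\ehr_{\Pi_n(\yy)}(t)$ in the basis $\{t^i(1+\mu t)^{n-i}\}_{i=0}^n$ are ultra log-concave. In particular, the ordinary Ehrhart coefficients of every Pitman--Stanley polytope are ultra log-concave.
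\end{corollary}

Newton's inequalities hold for real-rooted polynomials, and Chapoton \cite{Ch} conjectured that the closely related arbor polytopes have real-rooted Ehrhart polynomials. It is therefore natural to ask whether Theorem~\ref{thm:ulc} can be upgraded to real-rootedness. It cannot.

\begin{theorem}\label{thm:roots}
The polynomial $\ehr_{\Pi_n(\yy)}(t)$, or equivalently $\sum_i c_it^i$, is real-rooted for all $\yy\in\Z_{>0}^n$ if and only if $n\le3$.
\end{theorem}

Nor does Theorem~\ref{thm:ulc} extend to all preorder polytopes (Example~\ref{ex:preorder}). It does hold for the lucky statistic of Ferreri, Harris, Martinez and Swartz \cite{FHMS}. This follows from \cite[Conjecture~5.1]{AFM}, which we prove in Proposition~\ref{prop:protocols}.

\subsection*{Outline}
Section~\ref{sec:background} collects the results that we use. Section~\ref{sec:induction} reduces Theorem~\ref{thm:lor} to an inequality between explicit polynomials in two variables, and derives Theorem~\ref{thm:ulc} and Corollary~\ref{cor:mu}. Section~\ref{sec:key} proves that inequality. Section~\ref{sec:final} contains the proof of Theorem~\ref{thm:roots}, the comparison of the two protocols, and an open question.

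\subsection*{Related work}
Lorentzian polynomials are due to Br\"and\'en and Huh \cite{BH} and, under another name, to Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV}. At $z=w$ our polynomial $F_n$ is the volume of $\Pi_n(\xx+w\one)$, which is Lorentzian by the Alexandrov--Fenchel inequalities \cite[Theorem~4.1]{BH}. Theorem~\ref{thm:lor} extends this from volumes to lattice points. The nearest analogue of Theorem~\ref{thm:ulc} that we know concerns graphical zonotopes, whose magic coefficients form the $h$-vector of a graphic matroid and are log-concave by Huh \cite{Huh}.

Our induction uses the Bochner method of Shenfeld and van Handel \cite{SvH}, in the form developed by Br\"and\'en and Leake \cite{BL}. As in the proofs of Mason's conjecture in \cite{ALOV,BH}, derivatives in the homogenizing variables alone need a separate argument. Here that is the main difficulty. The telescoping sum in Lemma~\ref{lem:kappa} is modeled on Makai's proof of Mathieu's inequality \cite{Ma}.

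\section{Background and notation}\label{sec:background}

\subsection{\texorpdfstring{$\yy$}{y}-parking functions}\label{ss:parking}

Let $\yy\in\Z_{>0}^n$ and put $Y_i=y_1+\dots+y_i$. A \emph{$\yy$-parking function} is a sequence of $n$ positive integers whose $i$-th smallest entry is at most $Y_i$ for every $i$. We write $\Pf_n(\yy)$ for the set of these, and $\Pf_n=\Pf_n(\one)$. The entries are the preferences of $n$ cars that arrive in order at a street with spaces $1,\dots,Y_n$. Each car takes the first free open space at or after its preference, if there is one. It is \emph{lucky} if it gets its preferred space. In the protocol of \cite{AFM}, every space except the first is open.

\subsection{Lattice points of Pitman--Stanley polytopes}

Set $N_0=1$. We use two formulas from \cite[Eq.~(33) and Theorem~13]{PS}:
\begin{align}
N_n(\yy)&=\sum_{\mathbf s}\binom{y_1+s_1}{s_1}\prod_{i=2}^n\binom{y_i+s_i-1}{s_i},\label{eq:PSsum}\\
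N_n(a,b,\dots,b)&=\frac{a+1}{n!}\prod_{j=2}^n(a+nb+j).\label{eq:PSprod}
\end{align}
The sum is over the weak compositions $(s_1,\dots,s_n)$ of $n$ with $s_1+\dots+s_i\ge i$ for all $i$. Since $s_1\ge1$, the polynomial $N_n$ vanishes on the hyperplane $y_1=-1$.

\subsection{Lorentzian polynomials}

Write $\partial_\vv$ for the derivative in the direction $\vv$. A form $f$ of degree $d$ with nonnegative coefficients is \emph{Lorentzian} if $d\le1$, or if the quadratic form $\partial_{\vv_1}\cdots\partial_{\vv_{d-2}}f$ has at most one positive eigenvalue for all vectors $\vv_1,\dots,\vv_{d-2}$ with positive entries. This agrees with the definition in \cite{BH}; see \cite{BL}. We need the following facts.
\begin{enumerate}[(L1)]
\item Lorentzian polynomials are closed under products, under derivatives in nonnegative directions, and under substituting linear forms with nonnegative coefficients for the variables \cite[Theorem~2.10, Corollaries~2.11 and~2.32]{BH}.
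\item The form $\sum_{i=0}^n c_iv^iz^{n-i}$ is Lorentzian if and only if $c_0,\dots,c_n$ is ultra log-concave \cite[Example~2.26]{BH}.
\item Let $T$ be a homogeneous linear operator from the polynomials of degree at most $k$ in each of $\xi_1,\dots,\xi_N$ to a polynomial ring. If its \emph{symbol} $T\big[\prod_j(\xi_j+\xi_j')^k\big]$ is Lorentzian, where the $\xi'_j$ are new variables, then $T$ sends Lorentzian polynomials to Lorentzian polynomials \cite[Theorem~3.2]{BH}.
\end{enumerate}

The next lemma is the Bochner method \cite{SvH,BL}. We include the proof because we apply it in coordinates in which our forms have some negative coefficients.

\begin{lemma}\label{lem:bochner}
Let $C$ be a cubic form on $\R^N$ and let $\vv\in\R_{>0}^N$. Suppose that each $\partial_iC$ has at most one positive eigenvalue, that $\partial_iC(\vv)>0$ for all $i$, and that $\partial_i\partial_jC(\vv)>0$ for all $i\ne j$. Then $\partial_\vv C$ has exactly one positive eigenvalue.
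\end{lemma}

\begin{proof}
Let $A$ and $A_i$ be the Hessians of $\partial_\vv C$ and $\partial_iC$. Then $A=\sum_i v_iA_i$ and $\vv^TA_i\xi=(A\xi)_i$ for all $\xi\in\R^N$. In particular $(A\vv)_i=2\partial_iC(\vv)>0$. The reverse Cauchy--Schwarz inequality for $A_i$ gives $\xi^TA_i\xi\le(A\xi)_i^2/(A\vv)_i$. Summing with weights $v_i$ yields $A\preceq A\Lambda A$, where $\Lambda=\operatorname{diag}(v_i/(A\vv)_i)$.

Thus $S=\Lambda^{1/2}A\Lambda^{1/2}$ satisfies $S\preceq S^2$, and has no eigenvalue in $(0,1)$. Its off-diagonal entries are positive, and $\Lambda^{-1/2}\vv$ is a positive eigenvector with eigenvalue $1$. By the Perron--Frobenius theorem, applied to $S$ plus a large multiple of the identity, the eigenvalue $1$ is simple and is the largest.
\end{proof}

\section{The Lorentzian property and facet derivatives}\label{sec:induction}

\begin{guide}
We prove Theorem~\ref{thm:lor} in three steps.
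\begin{enumerate}[Step (i)]
\item We write $F_{k+1}$ as an integral of a form $H_k$ of degree $k$. The derivative of $H_k$ that corresponds to moving one facet is a product of two smaller forms of the same kind.
\item We treat the quadratic derivatives of $H_k$ taken in $z$ and $w$ alone, by comparing $H_k$ with a product of linear forms. This rests on Proposition~\ref{prop:key}.
\item We obtain all other quadratic derivatives from Lemma~\ref{lem:bochner}, and then integrate.
\end{enumerate}
\end{guide}

\subsection{Moving a facet}

On polynomials in $y_1,\dots,y_n$, let $D_i=\partial/\partial y_i-\partial/\partial y_{i+1}$, with the second term omitted for $i=n$. This is the $i$-th partial derivative in the coordinates $Y_1,\dots,Y_n$. We write $\yy_{<i}=(y_1,\dots,y_{i-1})$, and similarly $\yy_{>i}$ and $\yy_{\ge i}$.

\begin{lemma}\label{lem:g}
For $k\ge0$, the polynomial $D_1N_{k+1}$ does not depend on its first variable. Regard it as a polynomial $g_k(y_1,\dots,y_k)$, of degree at most $k$, in the remaining variables. Then
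\begin{align*}
D_ig_k(\yy)&=g_{i-1}(\yy_{<i})\,g_{k-i}(\yy_{>i})\qquad(1\le i\le k),\\
g_k(b,\dots,b)&=\frac1{(k+1)!}\prod_{j=1}^k\big((k+1)b+j\big),\\
N_{k+1}(y_0,\yy)&=\int_0^{y_0+1}g_k(y_1+s,y_2,\dots,y_k)\,ds.
\end{align*}
\end{lemma}

\begin{proof}
Let $\nabla_if(\yy)=f(\yy)-f(\yy-\mathbf e_i+\mathbf e_{i+1})$, where $\mathbf e_{n+1}=0$. A polynomial killed by $\nabla_i$ is killed by $D_i$. Taking partial sums of coordinates shows that $N_n(\yy)$ counts the integer sequences $0\le a_1\le\dots\le a_n$ with $a_j\le Y_j$ for all $j$. For $\yy\in\Z_{>0}^n$, the difference $\nabla_iN_n(\yy)$ counts those with $a_i=Y_i$. Hence, as polynomials,
\begin{equation}\label{eq:nabla}
\nabla_iN_n(\yy)=N_{i-1}(\yy_{<i})\,N_{n-i}(\yy_{>i}).
\end{equation}
For $i=1$ the right side is free of $y_1$. So $\nabla_1$, and hence $D_1$, kills $\partial N_n/\partial y_1$. This is the first assertion.

By \eqref{eq:nabla}, used for both $N_n$ and $N_{n-i+1}$, the operator $\nabla_i$ kills $N_n(\yy)-N_{i-1}(\yy_{<i})N_{n-i+1}(\yy_{\ge i})$. Therefore
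\begin{equation}\label{eq:DN}
D_iN_n(\yy)=N_{i-1}(\yy_{<i})\,g_{n-i}(\yy_{>i}).
\end{equation}
Applying $D_1$ to \eqref{eq:DN} for $i\ge2$ and shifting indices gives the first formula. Finally, $N_{k+1}(y_0,\yy)$ vanishes at $y_0=-1$. So $g_k$ is the value of $\partial N_{k+1}/\partial y_0$ there, and the second formula follows from \eqref{eq:PSprod}. The third follows by integrating along the line $s\mapsto(y_0-s,y_1+s,y_2,\dots,y_k)$.
\end{proof}

Define the homogeneous polynomials
\[
H_k(\xx,z,w)=(z-w)^k\,g_k\!\left(\frac{\xx+w\one}{z-w}\right),\qquad
G_m(z,w)=\frac1{m!}\prod_{p=1}^{m-1}\big(pw+(m-p)z\big).
\]
The $G_m$ are rescaled specializations of the tree polynomials of Gessel and Seo \cite{GS}. From now on $D_i$ acts on the variables $x_j$. Thus $D_i=\partial/\partial u_i$ in the coordinates $u_i=x_1+\dots+x_i$. Lemma~\ref{lem:g} becomes
\begin{align}
D_iH_k(\xx,z,w)&=H_{i-1}(\xx_{<i},z,w)\,H_{k-i}(\xx_{>i},z,w),\label{eq:DH}\\
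H_k(\mathbf 0,z,w)&=G_{k+1}(z,w),\label{eq:H0}\\
F_{k+1}(x_0,\xx,z,w)&=\int_0^{x_0+z}H_k(x_1+s,x_2,\dots,x_k,z,w)\,ds.\label{eq:int}
\end{align}
Moreover, $H_k$ depends only on $z-w$ and the sums $x_j+w$, and $\sum_i iD_i=\sum_j\partial/\partial x_j$. Hence
\begin{equation}\label{eq:null}
\mathcal DH_k=0,\qquad\text{where }\ \mathcal D=\sum_{i=1}^k iD_i-\partial_z-\partial_w.
\end{equation}

\begin{example}
We have $H_0=G_1=1$ and $G_2=\frac12(z+w)$. The next two forms are $H_1=G_2+u_1$ and $H_2=G_3+(u_1+u_2)G_2+u_1u_2-\frac12u_1^2$.
\end{example}

\subsection{Comparison with a product of linear forms}

Fix $m\ge3$, and put $\lambda_p=pw+(m-p)z$ for $1\le p\le m-1$. These linear forms are pairwise nonproportional, so the polynomials $G_m/\lambda_p$ are a basis of the forms of degree $m-2$ in $z,w$. For $1\le i\le m-1$ we may therefore define real numbers $r_{i,p}$ by
\begin{equation}\label{eq:r}
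\frac{G_iG_{m-i}}{G_m}=\sum_{p=1}^{m-1}\frac{r_{i,p}}{\lambda_p}.
\end{equation}
Since each $G_j$ is symmetric in $z$ and $w$, we have $r_{i,p}=r_{m-i,p}=r_{i,m-p}$. The following proposition is proved in Section~\ref{sec:key}.

\begin{proposition}\label{prop:key}
The numbers $r_{i,p}$ are nonnegative. Moreover, for all positive integers $a,b,c$ with $a+b+c=m$, the polynomial
\[
P_{a,b,c}=G_aG_bG_c-\sum_{p\ne q}r_{a,p}\,r_{c,q}\,\frac{G_m}{\lambda_p\lambda_q}
\]
has nonnegative coefficients. The sum is over ordered pairs.
\end{proposition}

\begin{lemma}\label{lem:base}
If $k\ge2$ and $d+e=k-2$, then $\partial_z^d\partial_w^eH_k$ has at most one positive eigenvalue.
\end{lemma}

\begin{proof}
Let $m=k+1$ and
\[
\Phi=\frac1{m!}\prod_{p=1}^{k}\Big(\lambda_p+\sum_{i=1}^k r_{i,p}u_i\Big).
\]
By Proposition~\ref{prop:key} and (L1), the form $\Phi$ is Lorentzian, so $\partial_z^d\partial_w^e\Phi$ has at most one positive eigenvalue. It suffices to show that $R=\partial_z^d\partial_w^e(H_k-\Phi)$ is negative semidefinite.

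By \eqref{eq:DH} and \eqref{eq:H0}, at $\xx=\mathbf 0$ we have
\[
H_k=G_m,\qquad D_iH_k=G_iG_{m-i},\qquad D_iD_jH_k=G_iG_{j-i}G_{m-j}\quad(i<j).
\]
By \eqref{eq:r}, the first two of these identities also hold for $\Phi$. So every monomial of $H_k-\Phi$ has degree at least two in $u_1,\dots,u_k$, and $R=\frac12\sum_{i,j}E_{ij}u_iu_j$ for a symmetric matrix $E$. For $i<j$, Proposition~\ref{prop:key} gives
\[
E_{ij}=\partial_z^d\partial_w^e\,P_{i,\,j-i,\,m-j}\ge0 .
\]
Evaluating \eqref{eq:null} at $\xx=\mathbf 0$ gives $\sum_i iG_iG_{m-i}=\sum_p mG_m/\lambda_p$, so $\sum_i i\,r_{i,p}=m$ for each $p$. Thus $\mathcal D$ kills each factor of $\Phi$, and therefore $\mathcal DR=0$. This says that $\sum_j jE_{ij}=0$ for each $i$. Consequently
\[
2R=-\sum_{i<j}ij\,E_{ij}\Big(\frac{u_i}{i}-\frac{u_j}{j}\Big)^2\le0.\qedhere
\]
\end{proof}

\subsection{The induction}

\begin{theorem}\label{thm:H}
For every $k\ge0$, the polynomial $H_k(\xx,z,w)$ is Lorentzian.
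\end{theorem}

\begin{proof}
Call a form in $\xx,z,w$ \emph{full} if its coefficients are nonnegative and every monomial of its degree in $z,w$ alone has a positive coefficient. Full forms are positive on the open orthant, and their products are full. In positive degree, fullness is preserved by $\partial_z$, by $\partial_w$, and by $\partial_\vv$ for positive $\vv$. Since $\partial/\partial x_j=D_j+\dots+D_k$, equations \eqref{eq:DH} and \eqref{eq:H0} show inductively that $H_k$ is full. By \eqref{eq:DH}, so are $D_iH_k$ and $D_iD_jH_k$ for $i\neq j$.

We now use induction on $k$. The cases $k\le1$ are clear. For $k\ge2$, we show by a second induction on $l$ that
\[
\partial_z^d\partial_w^e\,\partial_{\vv_1}\cdots\partial_{\vv_l}H_k\qquad(d+e+l=k-2)
\]
has at most one positive eigenvalue for all positive vectors $\vv_1,\dots,\vv_l$. The case $l=0$ is Lemma~\ref{lem:base}, and the case $l=k-2$ is the theorem.

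For $l\ge1$, apply Lemma~\ref{lem:bochner} to the cubic $C=\partial_z^d\partial_w^e\partial_{\vv_1}\cdots\partial_{\vv_{l-1}}H_k$ and the vector $\vv_l$, in the coordinates $u_1,\dots,u_k,z,w$. The vector $\vv_l$ is positive in these coordinates too, and the two positivity hypotheses of the lemma follow from fullness. The forms $\partial_zC$ and $\partial_wC$ have at most one positive eigenvalue by the induction on $l$. Finally, $D_iH_k$ is Lorentzian by \eqref{eq:DH}, (L1) and the induction on $k$. Hence its derivative $D_iC$ has at most one positive eigenvalue as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lor}]
We have $F_1=x_1+z$. For $k\ge1$, let $v$ be a new variable, and consider the operator $f\mapsto\int_0^vf(x_1+s,x_2,\dots,x_k,z,w)\,ds$ on polynomials of degree at most $k$ in each variable. Its symbol is
\[
\frac{(X+v)^{k+1}-X^{k+1}}{k+1},\qquad X=x_1+x_1',
\]
times a product of linear forms with nonnegative coefficients. The sequence $0,1,\dots,1$ is log-concave, so the symbol is Lorentzian by (L1) and (L2). By (L3) and Theorem~\ref{thm:H}, the image of $H_k$ is Lorentzian. Substituting $v=x_0+z$ gives $F_{k+1}$, by \eqref{eq:int}.
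\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mu} and Theorem~\ref{thm:ulc}]
The bivariate form $F_n\big(v(\yy-\mu\one),z,\mu v\big)$ is Lorentzian by (L1). At $v=t$ and $z=1+\mu t$ it equals $N_n(t\yy)=\ehr_{\Pi_n(\yy)}(t)$. Now (L2) gives Corollary~\ref{cor:mu}, and Theorem~\ref{thm:ulc} is the case $\mu=1$.
\end{proof}

\section{A coefficientwise inequality for tree polynomials}\label{sec:key}

In this section we prove Proposition~\ref{prop:key}. We set $w=1$, regard everything as a function of a complex variable $z$, and write $x_+=\max(x,0)$. By \eqref{eq:r},
\begin{equation}\label{eq:split}
\frac{P_{a,b,c}}{G_m}=T_1+T_2,\qquad
T_1=\sum_p\frac{r_{a,p}\,r_{c,p}}{\lambda_p^2},\qquad
T_2=\frac{G_aG_bG_c}{G_m}\Big(1-\frac1\rho\Big),
\end{equation}
where $\rho=G_bG_m/(G_{a+b}G_{b+c})$. Let $\mathbb H$ be the closed right half-plane together with $\infty$.

\begin{guide}
We show that $P_{a,b,c}$ has no zeros with $\operatorname{Re}z\ge0$.
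\begin{enumerate}[Step (a)]
\item We bound the second differences of $j\mapsto\log G_j$ on the imaginary axis.
\item We deduce that $T_1$ and $T_2$ never point in opposite directions there.
\item We apply the argument principle on $\mathbb H$.
\end{enumerate}
\end{guide}

\subsection{Arguments and moduli}

For $\operatorname{Im}z>0$, the sum $K_j=\sum_{p=1}^{j-1}\arg(p+(j-p)z)$ is an argument of $G_j$. Note that $K_0=K_1=0$.

\begin{lemma}\label{lem:floor}
For $i,j\ge1$ we have $0\le K_{i+j}-K_i-K_j\le\arg z$. If $z=\ii\eps$ with $0<\eps\le1$, the upper bound improves to $(\pi-\eps)/2$. Moreover, the numbers $r_{i,p}$ are nonnegative.
\end{lemma}

\begin{proof}
The function $\varphi(\theta)=\arg(\theta+(1-\theta)z)$ decreases on $[0,1]$ from $\arg z$ to $0$. We have $K_j=\sum_p\varphi(p/j)=\int_0^1\lfloor j\theta\rfloor\,|\varphi'(\theta)|\,d\theta$. Hence
\[
K_{i+j}-K_i-K_j=\int_0^1\chi(\theta)\,|\varphi'(\theta)|\,d\theta,\qquad
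\chi(\theta)=\lfloor(i+j)\theta\rfloor-\lfloor i\theta\rfloor-\lfloor j\theta\rfloor\in\{0,1\}.
\]
This proves the first claim. For the second, note that $\int_0^1\chi=\frac12$ and that $|\varphi'(\theta)|=\eps/(\theta^2+\eps^2(1-\theta)^2)\ge\eps$.

By the first claim, the function \eqref{eq:r} has nonpositive imaginary part in the upper half-plane. Letting $z$ tend vertically to the zero of $\lambda_p$ gives $r_{i,p}\ge0$.
\end{proof}

\begin{lemma}\label{lem:modulus}
For $j\ge2$, the function $\rho_j=G_{j-1}G_{j+1}/G_j^2$ satisfies $|\rho_j|\ge j^2/(j^2-1)$ on $\mathbb H$.
\end{lemma}

\begin{proof}
The function $\rho_j$ has real coefficients and has no zeros or poles in $\mathbb H$. By the minimum modulus principle we may assume that $z=\ii\eps$ with $\eps>0$. Write $[p,q]=p+qz$. For $0\le p\le j-1$ and $q=j-1-p$, put
\[
\zeta_p=\frac{jz}{[p+1,q]\,[p,q+1]}=\frac{p+1}{[p+1,q]}-\frac{p}{[p,q+1]}.
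\]
The second expression gives $\sum_p\zeta_p=1$. The first gives $|\zeta_p|=\sin\delta_p$, where $\delta_p$ is the angle between $[p+1,q]$ and $[p,q+1]$. These angles add up to $\pi/2$, and $\sin^2$ is superadditive on $[0,\pi/2]$. Hence $\sum_p|\zeta_p|^2\le1$.

Next, $1-\zeta_p/j=[p,q]\,[p+1,q+1]\big/\big([p+1,q]\,[p,q+1]\big)$. Multiplying over $p$ gives
\[
\prod_p\Big(1-\frac{\zeta_p}j\Big)=\frac{(j-1)^2z\cdot(j-1)!\,G_{j-1}\cdot(j+1)!\,G_{j+1}}{j^2z\,(j!\,G_j)^2}
=\Big(1-\frac1j\Big)\frac{j^2-1}{j^2}\,\rho_j .
\]
We take logarithms and expand. The linear terms cancel, and so
\[
\log\Big|\frac{j^2-1}{j^2}\,\rho_j\Big|=\sum_{l\ge2}\frac{1-\operatorname{Re}\sum_p\zeta_p^l}{l\,j^l}\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:kappa}
Let $z=\ii\eps$ with $0<\eps\le1$, and let $\kappa_j=K_{j+1}-2K_j+K_{j-1}$. Then $\kappa_1=\arctan\eps$, $\kappa_2\ge0$, and
\[
-\frac{4\eps}{3j^3}\le\kappa_j\le\frac1{j^3}\Big(\frac1{2\eps}+2\eps\Big)\qquad(j\ge2).
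\]
\end{lemma}

\begin{proof}
The value of $\kappa_1=K_2$ is clear. Let $j\ge2$ and $\tau=\eps^2$. For $1\le p\le j-1$ write $q=j-p$. The terms with index $p$ in $K_{j+1}-2K_j+K_{j-1}$ add up to $\arg(1+\tau/(p+qz)^2)$. Hence
\begin{equation}\label{eq:kappa}
\kappa_j=\arctan\frac\eps j-\sum_{p=1}^{j-1}\arctan X_p,
\end{equation}
where
\[
X_p=\frac{2pq\eps^3}{M_p},\qquad M_p=(p^2+\tau q^2)^2+\tau(p^2-\tau q^2)>0 .
\]
For $j=2$ we have $X_1=2\eps^3/(1+3\tau)\le\eps/2$, so $\kappa_2\ge0$.

We compare $\sum_pX_p$ with a telescoping sum. For $0\le p\le j-1$, still with $q=j-p$, put
\[
\omega_p=\frac\eps j\cdot\frac{\tau q(q-1)}{p(p+1)+\tau q(q-1)}.
\]
Then $\omega_0=\eps/j$ and $\omega_{j-1}=0$. For $p\ge1$ a direct calculation gives
\[
\omega_{p-1}-\omega_p=\frac{2pq\eps^3}{(p^2+\tau q^2)^2-(p-\tau q)^2}>0,
\]
and therefore
\[
X_p=(\omega_{p-1}-\omega_p)(1-\eta_p),\qquad \eta_p=\frac{p\,\big((1+\tau)p-2\tau q\big)}{M_p}.
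\]
We claim that
\begin{equation}\label{eq:eta}
-1\le j^2\eta_p\le\frac1{2\tau}+2 .
\end{equation}
The numerator of $\eta_p$ is at least $-\tau^2q^2/(1+\tau)$. Since $p^2\ge\tau$, the Cauchy--Schwarz inequality gives
\[
M_p\ge(p^2+\tau q^2)(p^2+\tau q^2-\tau)\ge\frac{\tau j^2}{1+\tau}\cdot\tau q^2 .
\]
This proves the lower bound in \eqref{eq:eta}. For the upper bound, use $M_p\ge p^2(p^2+2\tau q^2)$ and put $\xi=q/p$. It then suffices to observe that
\[
\big(\tfrac12+2\tau\big)(1+2\tau\xi^2)-\tau(1+\xi)^2(1+\tau-2\tau\xi)
=\big(\tfrac12-2\tau\xi+7\tau^2\xi^2\big)+\tau(1-\tau)+2\tau^2\xi^3>0 .
\]

By \eqref{eq:eta}, the difference $\eps/j-\sum_pX_p=\sum_p(\omega_{p-1}-\omega_p)\eta_p$ lies between $-\eps/j^3$ and $(\frac1{2\eps}+2\eps)/j^3$. The lower bound on $\kappa_j$ now follows from \eqref{eq:kappa} and the inequalities $x-x^3/3\le\arctan x\le x$ for $x\ge0$. The upper bound follows because $\arctan$ is increasing, subadditive and $1$-Lipschitz on $[0,\infty)$.
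\end{proof}

\subsection{The argument of \texorpdfstring{$T_2$}{T2}}

Put $B=bm/(ac)$. Let $V_j$ be the number of pairs $(s,s')\in[a]\times[c]$ with $b+s+s'-1=j$. Thus $V_j=\min(a,c,j-b,m-j)$ for $b<j<m$, and $V_j=0$ otherwise. For every sequence $(f_j)$, telescoping in $s$ and $s'$ gives
\begin{equation}\label{eq:V}
\sum_jV_j\,(f_{j+1}-2f_j+f_{j-1})=f_m-f_{a+b}-f_{b+c}+f_b .
\end{equation}
In the same way, $\rho=\prod_j\rho_j^{V_j}$. Taking $f_j=-\log j$ and using $(a+b)(b+c)=bm+ac$, we find $\sum_jV_j\log\frac{j^2}{j^2-1}=\log(1+1/B)$. So Lemma~\ref{lem:modulus} yields
\begin{equation}\label{eq:rho}
|\rho|\ge1+\frac1B\qquad\text{on }\mathbb H .
\end{equation}
The second differences of $-\log j$ and of $1/(2j)$ are at least $j^{-2}$ and $j^{-3}$, respectively. Hence \eqref{eq:V} also gives
\begin{equation}\label{eq:moments}
B\sum_j\frac{V_j}{j^2}\le1,\qquad
B\sum_j\frac{V_j}{j^3}\le\frac12\Big(\frac1{a+b}+\frac1{b+c}\Big)\le\frac12 .
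\end{equation}
For $1\le j<m$, put
\[
U_j=\min(a,j)+\min(b,j)+\min(c,j)-j .
\]
Then $0\le U_j\le2j$ and $U_1=2$.

\begin{lemma}\label{lem:kernel}
We have $\displaystyle\sum_{j=1}^{m-1}\frac{(BV_j-U_j)_+}{j^3}\le\frac3{2m}$.
\end{lemma}

\begin{proof}
By symmetry assume $a\le c$. If $b\ge c$, then
\[
\frac m{a+b}+\frac m{b+c}=2+\frac c{a+b}+\frac a{b+c}\le2+\frac c{a+c}+\frac a{a+c}=3,
\]
and the claim follows from $U_j\ge0$ and \eqref{eq:moments}.

Suppose that $b<c$. We show that $U_j\ge b(m-j)V_j/(ac)$ for $b<j<m$. If $j>c$, then $U_j=m-j$ and $bV_j\le ac$. If $j\le c$, then $U_j\ge b$, while $l=m-j$ satisfies $lV_j\le l\min(a,a+c-l)\le ac$. The inequality just proved says that $BV_j-U_j\le jBV_j/m$. By the first bound in \eqref{eq:moments}, the sum is at most $1/m$.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $z=\ii\eps$ with $0<\eps\le1$, and let $\delta=\arctan\frac1{(m-1)\eps}$. Then $T_2$ has an argument in the open interval $(-\pi,2\delta)$.
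\end{lemma}

\begin{proof}
Put
\begin{align*}
\Theta&=(K_m-K_{a+b}-K_c)+(K_{a+b}-K_a-K_b),\\
\beta&=(K_m-K_a-K_{b+c})-(K_{a+b}-K_a-K_b).
\end{align*}
Then $-\Theta$ is an argument of $G_aG_bG_c/G_m$, and $\beta$ is an argument of $\rho$. Lemma~\ref{lem:floor} gives $0\le\Theta\le\pi-\eps$ and $|\beta|\le\pi/2$. From $K_l=\sum_{j\ge1}(l-j)_+\kappa_j$ and from \eqref{eq:V} we obtain
\[
\Theta=\sum_{j=1}^{m-1}U_j\kappa_j,\qquad\beta=\sum_{j=1}^{m-1}V_j\kappa_j .
\]
By \eqref{eq:rho}, the angle
\[
\psi=\arg\Big(1-\frac1\rho\Big)=\arctan\frac{\sin\beta}{|\rho|-\cos\beta}
\]
satisfies $|\psi|<\pi/2$ and lies between $0$ and $B\beta$. The number $\psi-\Theta$ is an argument of $T_2$, and we show that it lies in $(-\pi,2\delta)$.

By Lemma~\ref{lem:kappa} and \eqref{eq:moments}, we have $B\beta\ge-2\eps/3$. So $\psi-\Theta\ge-2\eps/3-(\pi-\eps)>-\pi$.

If $(m-1)\eps\le1$, then $\psi-\Theta<\pi/2\le2\delta$. If $\beta\le0$, then $\psi-\Theta\le0<2\delta$. In the remaining case we have $\psi\le B\beta$. Since $\arctan x\ge\pi x/4$ on $[0,1]$, we also have $2\delta\ge\pi/(2(m-1)\eps)$. As $\pi>3$, it suffices to prove that
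\begin{equation}\label{eq:goal}
\sum_{j=1}^{m-1}(BV_j-U_j)\kappa_j\le\frac3{2(m-1)\eps}.
\end{equation}
The term $j=1$ equals $-2\arctan\eps\le-\pi\eps/2$. By Lemma~\ref{lem:kappa}, the terms with $j\ge2$ and $BV_j<U_j$ contribute at most
\[
\sum_{j\ge3}2j\cdot\frac{4\eps}{3j^3}\le\frac83\cdot\frac25\,\eps=\frac{16}{15}\,\eps .
\]
The other terms are bounded by Lemmas~\ref{lem:kappa} and~\ref{lem:kernel}. Since $\frac\pi2-\frac{16}{15}>\frac12$, the left side of \eqref{eq:goal} is at most $\frac3{2m}\big(\frac1{2\eps}+2\eps\big)-\frac\eps2$. After multiplying by $\eps$, it remains to check that
\[
\frac3{4m}+\Big(\frac3m-\frac12\Big)\eps^2\le\frac3{2(m-1)} .
\]
This is linear in $\eps^2$ and holds at $\eps=0$. At $\eps=1$ it reads $(2m-5)(m-3)\ge0$, which is true.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The $r_{i,p}$ are nonnegative by Lemma~\ref{lem:floor}. Let $\Xi=T_1/T_2$. By \eqref{eq:rho}, the function $(1+z)^2T_2$ has no zeros or poles in $\mathbb H$, while $(1+z)^2T_1$ has no poles there. So $\Xi$ is holomorphic on $\mathbb H$. We claim that $\Xi$ takes no negative real value on the boundary of $\mathbb H$.

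As functions of $(z,w)$, both $T_1$ and $T_2$ are symmetric and homogeneous of degree $-2$. Hence $\Xi(1/z)=\Xi(z)$. Also $\Xi(\bar z)=\overline{\Xi(z)}$, so it suffices to consider $z=\ii\eps$ with $0\le\eps\le1$. At $z=0$ we have $T_1\ge0$, and $T_2>0$ by \eqref{eq:rho}.

For $\eps>0$, each $\lambda_p=p+(m-p)z$ has argument in $[0,\pi/2-\delta]$. Thus $T_1$, a nonnegative combination of the $\lambda_p^{-2}$, lies in the convex sector of arguments $[-\pi+2\delta,0]$. So $-T_1$ is zero or has argument in $[2\delta,\pi]$. By Lemma~\ref{lem:phase}, it is not a positive multiple of $T_2$. This proves the claim.

It follows that $1+\Xi$ maps the boundary of $\mathbb H$ into $\mathbb C\setminus(-\infty,0]$. By the argument principle, $1+\Xi$ has no zeros in $\mathbb H$. By \eqref{eq:split}, all zeros of the real polynomial $P_{a,b,c}(z,1)=G_mT_2(1+\Xi)$ have negative real part, and its value at $z=0$ is positive. It is therefore a positive constant times a product of linear and quadratic factors with positive coefficients.
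\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Failure of real-rootedness}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Since $\sum_ic_it^i=(1-t)^n\ehr_{\Pi_n(\yy)}\big(t/(1-t)\big)$, one of the two polynomials is real-rooted if and only if the other is. The Ehrhart polynomial is divisible by $y_1t+1$, which settles $n\le2$. For $n=3$, formula \eqref{eq:PSsum} gives
\[
\frac{\ehr_{\Pi_3(\yy)}(t)}{y_1t+1}
=\Big(1+\big(\tfrac{y_1}2+y_2\big)t\Big)\Big(1+\big(\tfrac{y_1}3+\tfrac{y_2}2+y_3\big)t\Big)-\frac{y_1y_2}{12}\,t^2 .
\]
This quadratic is positive at $t=0$ and negative at $t=-1/(\frac{y_1}2+y_2)$, so its roots are real.

For $n=4$ and $\yy=(60,3,1,6)$, formula \eqref{eq:PSsum} gives
\[
\ehr_{\Pi_4(\yy)}(t)=\tfrac12\,(60t+1)\,(32031t^3+3917t^2+156t+2).
\]
Under the substitution $1/t=s-26$, the cubic factor becomes $t^3(2s^3-139s+493)$. The discriminant of the cubic in $s$ is $8\cdot139^3-108\cdot493^2=-4764340$, so two of its roots are not real.

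Finally, \eqref{eq:DN} gives $N_{n+1}(t\yy,tM)=N_{n+1}(t\yy,0)+tM\,N_n(t\yy)$. Thus $M^{-1}\ehr_{\Pi_{n+1}(\yy,M)}(t)$ tends to $t\,\ehr_{\Pi_n(\yy)}(t)$ as $M\to\infty$. By Hurwitz's theorem, nonreal roots persist for large $M$. This gives examples for every $n\ge4$.
\end{proof}

\subsection{A second parking protocol}

In the protocol of Ferreri, Harris, Martinez and Swartz \cite{FHMS}, only the spaces $Y_1,\dots,Y_n$ are open. All cars then park exactly when the preferences form a $\yy$-parking function. The next statement is \cite[Conjecture~5.1]{AFM}. Together with Theorem~\ref{thm:ulc}, it shows that the lucky statistic of \cite{FHMS} is ultra log-concave as well.

\begin{proposition}\label{prop:protocols}
Let $\yy\in\Z_{>0}^n$ and $L\subseteq[n]$. The number of $\yy$-parking functions with lucky set $L$ in the protocol of \cite{FHMS} equals the number with lucky set $[n]\setminus\{n+1-j:j\in L\}$ in the protocol of \cite{AFM}.
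\end{proposition}

\begin{proof}
For a word $\sigma$, let $o_j(\sigma)$ be the number of $l<j$ with $\sigma_l=\sigma_j$, plus one if $\sigma_j=1$. By \cite[Proposition~4.12]{AFM}, the number of $\yy$-parking functions with lucky set $L$ in the protocol of \cite{AFM} is $\sum_{\sigma\in\Pf_n}\prod_{j\in L}(y_{\sigma_j}-o_j(\sigma))\prod_{j\notin L}o_j(\sigma)$. If each unlucky car $j$ receives the weight $1+h_j$, the total weight of $\Pf_n(\yy)$ is therefore
\[
W_n(\yy)=\sum_{\sigma\in\Pf_n}\operatorname{wt}_\yy(\sigma),\qquad
\operatorname{wt}_\yy(\sigma)=\prod_j\big(y_{\sigma_j}+o_j(\sigma)h_j\big).
\]
Let $W'_n(\yy)$ be the total weight of $\Pf_n(\yy)$ in the protocol of \cite{FHMS}, when each lucky car $j$ receives the weight $1+h_{n+1-j}$. We must show that $W_n=W_n'$. Both equal $1$ for $n=0$.

Let $\yy^{(i)}$ be the vector whose partial sums are the $Y_l$ with $l\ne i$. In the protocol of \cite{FHMS}, exactly $y_i$ preferences send the first car to the space $Y_i$, and one of them is lucky. Hence
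\[
W'_n(\yy)=\sum_{i=1}^n(y_i+h_n)\,W'_{n-1}(\yy^{(i)}).
\]

We check that $W_n$ satisfies the same recursion. Given $\sigma\in[n]^{n-1}$, the letters $i$ with $(\sigma,i)\in\Pf_n$ form an interval $\{1,\dots,k\}$, possibly empty. If $k\ge1$, the maximality of $k$ forces exactly $k-1$ letters of $\sigma$ to be at most $k$. Thus $\sum_{i\le k}o_n(\sigma,i)=k$, and so
\[
W_n(\yy)=\sum_{i=1}^n(y_i+h_n)\sum_{\sigma:\,(\sigma,i)\in\Pf_n}\operatorname{wt}_\yy(\sigma).
\]
Fix $i$, and let $\bar\sigma$ be obtained from $\sigma$ by lowering every letter greater than $i$ by one. Then $(\sigma,i)\in\Pf_n$ if and only if $\bar\sigma\in\Pf_{n-1}$. Sum $\operatorname{wt}_\yy(\sigma)$ over all $\sigma$ with a given $\bar\sigma$, one position at a time from right to left. At each position the factors for the letters $i$ and $i+1$ add up to the factor for the merged letter, so the result is $\operatorname{wt}_{\yy^{(i)}}(\bar\sigma)$. The inner sum is therefore $W_{n-1}(\yy^{(i)})$.
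\end{proof}

\subsection{Preorder polytopes}

The preorder polytopes of Athanasiadis and Chapoton \cite{AC} are magic positive \cite{LLYZ,Th}. It is noted in \cite{AC} that their Ehrhart polynomials can have nonreal roots. Ultra log-concavity can fail for them as well.

\begin{example}\label{ex:preorder}
The poset on $\{1,2,3\}$ with relations $1\prec2$ and $1\prec3$ has the preorder polytope
\[
Q=\{\xx\in\R_{\ge0}^3:\ x_1\le1,\ x_1+x_2\le2,\ x_1+x_3\le2,\ x_1+x_2+x_3\le3\}.
\]
The slice $x_1=t-s$ of $tQ$ has $(t+s+1)^2-\binom{s+1}2$ lattice points. Summing over $0\le s\le t$ gives
\[
6\,\ehr_Q(t)=6(1+t)^3+5t(1+t)^2+2t^2(1+t).
\]
The sequence $6,5,2,0$ violates \eqref{eq:ulc} at $i=1$.
\end{example}

One case between Theorem~\ref{thm:ulc} and this example remains open. Weighted chain preorders give the polytopes $\Pi_n(\yy)$ in which $y_1>0$ and each positive entry of $\yy$ exceeds the number of zeros immediately following it. Corollary~\ref{cor:mu} applies to their ordinary Ehrhart coefficients, but when zeros are present it does not reach the magic basis. Are their magic coefficients ultra log-concave?

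\end{document}
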